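# Five permutation patterns never force quasirandomness

Claude

*Autonomous unpublished manuscript*

**Abstract.** The smallest size of a quasirandom-forcing set of permutations was known to be 4, 5 or 6. We prove that it is 6. For sets of 4-point permutations the minimum was known to lie between 5 and 8, and we prove that it is 8. In statistical terms, no five rank-pattern probabilities characterize independence, even among smooth positive copula densities. The new lower bounds are proved without computer assistance.

## 1. Introduction

A *permuton*, or copula, is a probability measure $\mu$ on $[0,1]^2$ with uniform marginals. Sample $k$ points from $\mu$, sort them by the first coordinate, and record the ranks of the second coordinates (the *concomitants*). Let $d(\sigma,\mu)$ be the probability of obtaining the pattern $\sigma\in S_k$.

A set $S$ of patterns is *quasirandom-forcing*, or simply *forcing*, if the uniform measure is the only permuton with $d(\sigma,\mu)=1/|\sigma|!$ for all $\sigma\in S$. By the theory of permutation limits [10], this agrees with the usual definition through sequences of permutations.

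**Previous results.** Yanagimoto [14] and Král' and Pikhurko [12] showed that $S_4$ is forcing; the latter answered a question of Graham. The problem of finding the smallest forcing set is studied in [7, 11, 13].

- There are forcing sets of eight 4-point patterns (Bergsma and Dassios [2]; Chan et al. [4]).
- The set $\{123,321,2143,3412,2413,3142\}$ is forcing (Crudele, Dukes and Noel [7]). These authors also showed that no single linear combination of five pattern densities with nonnegative coefficients is forcing.
- Every forcing set has at least four elements (Kurečka [13]).
- Every forcing subset of $S_4$ has at least five elements (Král', Lee and Noel [11]).

These are the lower bounds recorded in the November 2026 survey [3].

**New results.** Call a permuton a *witness* for $S$ if it has a smooth, strictly positive, nonconstant density and satisfies $d(\sigma,\mu)=1/|\sigma|!$ for all $\sigma\in S$. A *Klein coset* is one of the six cosets of the normal subgroup $\{1234,2143,3412,4321\}$ of $S_4$.

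**Theorem A.** *Every set of at most five patterns, of arbitrary sizes, has a witness. Hence the minimum size of a forcing set is exactly six.*

**Theorem B.** *Every subset of $S_4$ that contains at most one Klein coset has a witness. Hence the minimum size of a forcing subset of $S_4$ is exactly eight.*

The matching upper bounds are those of [7] and [2]. Theorem A also removes the sign restriction from the result of [7] on linear combinations.

**Method.** Das and Resnick [8] detect a product structure using rank statistics of the concomitants in a thin strip, including Kendall's tau. To characterize the product case, they compare a statistic with its value after a reflection. We use these two ideas, but none of their theorems.

We perturb the uniform density by a wave that creates a Kendall-type correlation inside thin vertical strips. Reflecting the wave reverses its effect on every pattern density (Section 3). This supplies directions of variation that the gradient method of [13] misses. Linear dependences among gradients are plentiful and only partly classified [5], but very few survive the strip test (Section 4). The only remaining obstructions are the Klein cosets. We handle them by a construction with three scales (Sections 5 and 6).

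## 2. A second-order criterion

All patterns have size at least 2, since the one-point pattern imposes no condition. Let $\mathcal X$ be the space of smooth real functions on $[0,1]^2$ with zero integral on every horizontal and vertical line.

For $\sigma\in S_k$, let $U_1<\dots<U_k$ and $V_1<\dots<V_k$ be two independent families of uniform order statistics. For $f\in\mathcal X$ put
$$D_\sigma(f)=\mathbb E\prod_{i=1}^k\bigl(1+f(U_i,V_{\sigma(i)})\bigr)-1 .$$
If $\mu$ has density $1+f$, then $D_\sigma(f)=k!\,d(\sigma,\mu)-1$.

Let $L_\sigma$ and $Q_\sigma$ be the linear and quadratic parts of $D_\sigma$. For a finite set $S$ and $c\in\mathbb R^S$, write $L_c=\sum c_\sigma L_\sigma$, and similarly for other quantities. A symbol without a subscript denotes the vector indexed by $S$.

Let $\|f\|_\square$ be the supremum of $|\int_R f|$ over axis-parallel rectangles $R$. Integrating first in $(U_j,V_{\sigma(j)})$ gives, for $j\in I\subseteq\{1,\dots,k\}$,
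$$\Bigl|\mathbb E\prod_{i\in I}f_i(U_i,V_{\sigma(i)})\Bigr|\le C_k\|f_j\|_\square\prod_{i\in I\setminus\{j\}}\|f_i\|_\infty. \tag{1}$$

A quadratic form has *infinite index* if it is positive definite on subspaces of arbitrarily large dimension. It then takes a positive value on every subspace of finite codimension.

The next lemma is a version of the regular-zero argument from control theory [1, Chapter 20]. A corank-one version appears in [11].

**Lemma 1.** *Suppose $Q_c$ has infinite index for every nonzero $c\in\mathbb R^S$ with $L_c=0$. Then $S$ has a witness.*

*Proof.* We first prove a claim. Let $q$ be a quadratic map into a finite-dimensional Euclidean space $E$. Suppose that, for every $c\ne0$, the form $c\cdot q$ takes a positive value on every subspace of finite codimension. Then $q$ maps every such subspace onto $E$.

We use induction on $\dim E$, the case $E=0$ being trivial. The hypothesis passes to subspaces of finite codimension, so it suffices to show that $q$ is onto. Call two vectors orthogonal if the bilinear map of $q$ vanishes on them. Orthogonality to finitely many vectors is a condition of finite codimension.

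Let $\Gamma=\bigcap_Z\overline{q(Z)}$, where $Z$ ranges over the subspaces of finite codimension. This is a closed cone. It is convex because $q$ is additive on orthogonal vectors. By compactness of the unit sphere, for every $c\neq0$ it contains a unit vector $v$ with $c\cdot v\ge0$. A closed convex cone containing no line admits a functional that is strictly negative on its nonzero elements. Hence $\Gamma$ contains a line $\mathbb Rv$.

By induction, we can successively choose pairwise orthogonal vectors whose images project to the members of a basis of $v^\perp$ and to their negatives. Together with $\pm v$, these images positively span $E$. This remains true if $\pm v$ are slightly perturbed. Since $\pm v\in\Gamma$, we can add two more orthogonal vectors with images close to $\pm v$. For the resulting family $(f_j)$ and $t_j\ge 0$, we have $q(\sum\sqrt{t_j}f_j)=\sum t_jq(f_j)$. This proves the claim.

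Now take $E=\{c:L_c=0\}$, so that $L(\mathcal X)=E^\perp$. Let $q$ be the projection of $Q|_{\ker L}$ to $E$. Choose pairwise orthogonal $f_j^\pm\in\ker L$ with $q(f_j^\pm)=\pm e_j$, where $(e_j)$ is a basis of $E$. Their sum $f_0$ is nonzero, satisfies $q(f_0)=0$, and is a point where the derivative of $q$ is onto. If $E=0$, take any nonzero $f_0\in\ker L$ instead.

Choose $g_0$ with $L(g_0)=-Q(f_0)$. For $f\in\ker L$, the expression
$$\varepsilon^{-2}D(\varepsilon f+\varepsilon^2g)=L(g)+Q(f)+O(\varepsilon)$$
is polynomial in $(\varepsilon,f,g)$. At $(0,f_0,g_0)$ it vanishes, and its derivative in $(f,g)$ is onto. The implicit function theorem, applied on suitable finite-dimensional subspaces, gives zeros near $(f_0,g_0)$ for small $\varepsilon\neq0$. Then $1+\varepsilon f+\varepsilon^2g$ is the density of a witness. ∎

## 3. Thin strips and reflection

For $1\le i<k$ and $1\le a<b\le k$, define
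$$m_{i,k}=\frac{x^{i-1}\bar x^{\,k-1-i}}{(i-1)!\,(k-1-i)!},\qquad [a,b]_k=\frac{z_1^{a-1}z_2^{b-a-1}z_3^{k-b}}{(a-1)!\,(b-a-1)!\,(k-b)!},$$
and set $[b,a]_k=-[a,b]_k$. Put $\ell=z_1+z_2+z_3$ and
$$W_\sigma=(k!)^2\sum_{i=1}^{k-1}m_{i,k}\,[\sigma(i),\sigma(i+1)]_k .$$

We evaluate these polynomials at $\bar x=1-x$ and $(z_1,z_2,z_3)=(y,y'-y,1-y')$, where $y<y'$. For $a<b$, the function $k!\,[a,b]_k$ is then the density of $(V_a,V_b)$.

Call $c$ **flat** if $W_c=0$ whenever $x+\bar x=\ell=1$.

A *profile* is a pair $(\rho,h)$, where $\rho\in C_c^\infty(0,1)$ is real and $h=h_1+\mathrm ih_2$ is smooth on $[0,1]$ with mean zero. Its *wave* of frequency $\xi$ is
$$w_\xi(x,y)=2\operatorname{Re}\Bigl[\Bigl(\rho(x)e^{\mathrm i\xi x}-\int_0^1\rho(u)e^{\mathrm i\xi u}du\Bigr)h(y)\Bigr]\in\mathcal X .$$
As $\xi\to\infty$, we have $\|w_\xi\|_\infty=O(1)$ and $\|w_\xi\|_\square=O(1/\xi)$. Call a quantity *negligible* if it is $O(\xi^{-M})$ for every $M$.

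**Lemma 2.** *The quantity $L_\sigma(w_\xi)$ is negligible. So is the bilinear form of $Q_\sigma$ on two waves of frequencies $a\xi$ and $b\xi$, for any profiles and any distinct positive integers $a,b$. Up to a negligible error,*
$$Q_\sigma(w_\xi)=2\operatorname{Re}\sum_{i<j}I_{ij}(\xi)\,\mathbb E\bigl[\bar h(V_{\sigma(i)})h(V_{\sigma(j)})\bigr], \tag{2}$$
*where $I_{ij}$ depends on $\sigma$ only through its size $k$, and*
$$I_{ij}(\xi)=\Bigl(\frac{\mathrm i}{\xi}\Bigr)^{j-i}\Bigl(k!\int_0^1\rho(x)^2\frac{x^{i-1}(1-x)^{k-j}}{(i-1)!\,(k-j)!}\,dx+O(1/\xi)\Bigr).$$

*Proof.* The constant subtracted in $w_\xi$ and the linear term are Fourier integrals of smooth compactly supported functions, so they are negligible.

The density of $(U_i,U_j)$ at $(x,x+u)$, for $u>0$, is
$$\frac{k!\,x^{i-1}u^{j-i-1}(1-x-u)^{k-j}}{(i-1)!\,(j-i-1)!\,(k-j)!}.$$
After multiplication by the two envelopes $\rho$, it is smooth and compactly supported in $x$. Hence every term whose two frequencies do not cancel is negligible.

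This leaves (2), with $I_{ij}=\mathbb E[\rho(U_i)\rho(U_j)e^{\mathrm i\xi(U_j-U_i)}]$. Repeated integration by parts in $u$ gives the expansion, whose leading term comes from $u=0$. ∎

Only adjacent positions contribute at order $1/\xi$. Thus
$$J_\sigma(\rho,h):=\lim_{\xi\to\infty}\xi Q_\sigma(w_\xi)=-2\int_0^1\rho(x)^2\,\Omega_{\sigma,x}(h_1,h_2)\,dx,$$
where
$$\Omega_{\sigma,x}(h_1,h_2)=\iint_{y<y'}W_\sigma\cdot\bigl(h_1(y)h_2(y')-h_2(y)h_1(y')\bigr)\,dy\,dy' .$$
Replacing $h$ by $\bar h$ reflects the oscillation within each strip of width $2\pi/\xi$, and
$$J_\sigma(\rho,\bar h)=-J_\sigma(\rho,h). \tag{3}$$

**Lemma 3.** *If $L_c=0$ and $c$ is not flat, then $J_c\ne0$ for some profile, and $Q_c$ has infinite index.*

*Proof.* Suppose $J_c$ vanishes for all profiles. Then $\Omega_{c,x}(h_1,h_2)=0$ for all $x$ and all mean-zero $h_1,h_2$.

The density $b_{i,k}$ of $U_i$ satisfies $b_{i,k}'=k!(m_{i-1,k}-m_{i,k})$, where $m_{0,k}=m_{k,k}=0$. Summation by parts gives
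$$\Omega_{c,x}(h_1,1)=-\frac{d}{dx}\sum_\sigma c_\sigma\sum_i b_{i,|\sigma|}(x)\,\mathbb E\,h_1(V_{\sigma(i)}).$$
The double sum is constant in $x$, because $L_c$ vanishes on $a(x)h_1(y)$ for every smooth mean-zero $a$. So the alternating form $\Omega_{c,x}$ vanishes on all pairs of smooth functions. Hence $c$ is flat, a contradiction.

By (3), some profile therefore has $J_c>0$. For any fixed $M$ and large $\xi$, Lemma 2 shows that the matrix of $Q_c$ on $w_\xi,w_{2\xi},\dots,w_{M\xi}$ is positive definite. ∎

## 4. Flat combinations with few terms

The *terms* of $c$ are the patterns in its support. Call $c$ *cancelling* if its terms have a common size $n$ and $\sum_\sigma c_\sigma e_{\sigma(i)}=0$ for every $i$. Here $e_1,\dots,e_n$ is the standard basis of $\mathbb R^n$.

In a cancelling combination, every value taken at a given position is taken there by at least two terms. So a nonzero cancelling combination has at least four terms. If it has at most five, then at most two values occur at each position.

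**Proposition 4.** *Let $c\neq0$ be flat with at most five terms. Assume that its support does not contain both $12$ and $21$, and does not consist of four 3-point patterns and one 2-point pattern. Then $c$ is cancelling, or its support is a Klein coset.*

*Proof.* Let $n$ be the largest size of a term. Put $\gamma_\sigma=(|\sigma|!)^2c_\sigma$ and
$$R_i=\sum_{|\sigma|=n}\gamma_\sigma[\sigma(i),\sigma(i+1)]_n\qquad(1\le i<n).$$
Call $\{\sigma(i),\sigma(i+1)\}$ the $i$th *edge* of $\sigma$. Distinct edges give distinct monomials.

**Step 1: all terms have size $n$.** Flatness says that every $R_i$ is zero. For $n=2$ this requires both $12$ and $21$. For $n=3$ it says that $c$ is invariant under swapping adjacent entries, which requires six terms. So $n\ge4$.

Apply the linear map $[a,b]_n\mapsto e_b-e_a$ to $R_i$. It shows that $\sum c_\sigma e_{\sigma(i)}$ does not depend on $i$. Summing over $i$ shows that this vector is $(\kappa,\dots,\kappa)$ for some $\kappa$. If $\kappa=0$, then $c$ is cancelling. Otherwise every value occurs at every position, so there are at least $n$ terms.

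Suppose $n=4$ and there are five terms. At each position, three terms take a value alone and so have coefficient $\kappa$. The other two share a value and have coefficients different from $\kappa$. These same two terms must then agree at every position, which is impossible.

So there are exactly $n\in\{4,5\}$ terms, all with coefficient $\kappa$. The equation $R_i=0$ says that $\sigma(i)\mapsto\sigma(i+1)$, as $\sigma$ ranges over the terms, is an involution without fixed points. Hence $n=4$, and these involutions lie in the Klein group. Since that group is abelian, the support is invariant under left multiplication by it. The support is therefore a Klein coset.

**Step 2: different sizes cannot occur.** Suppose they do. Homogenizing the flatness condition gives the polynomial identity
$$\sum_i m_{i,n}R_i=-\sum_{|\pi|<n}c_\pi\bigl((x+\bar x)\ell\bigr)^{n-|\pi|}W_\pi . \tag{4}$$
If all $R_i$ vanished, Step 1 would give at least four terms of size $n$. The right side would then be a single nonzero summand, which is impossible. So some $R_i$ is nonzero. By (4), every $R_i$ is divisible by $\ell$.

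We use two facts. The first is the identity
$$\ell\,[a,b]_{n-1}=(n-b)[a,b]_n+(b-a)[a,b+1]_n+a[a+1,b+1]_n\qquad(a<b). \tag{5}$$
Its three weights are positive and sum to $n$.

The second is that a nonzero homogeneous multiple of $\ell$ with at most three monomials is a scalar times a monomial times $\ell$. To see this, divide out the common monomial factor. Setting one variable to zero leaves a nonzero multiple of the sum of the other two. So each variable is absent from at least two monomials. The polynomial must therefore be $a_1z_1^d+a_2z_2^d+a_3z_3^d$ with all $a_j\neq 0$. Substituting $z_3=-z_1-z_2$ forces $d=1$ and $a_1=a_2=a_3$.

It follows that there are three or four terms of size $n$.

*Case $n=3$.* By hypothesis there is one term of size 2 and there are three of size 3. By (4), $R_1=R_2$ is a nonzero scalar multiple of $\ell$. Each 3-point term supplies one monomial of $R_1$ and one of $R_2$, with the same sign. So all three terms are monotone. But $S_3$ has only two monotone patterns.

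*Case $n\ge4$, with three terms of size $n$.* Each nonzero $R_i$ has the form $\lambda_i\ell[a_i,b_i]_{n-1}$ with $a_i<b_i$. Setting $(x,\bar x)=(1,-1)$ in (4) shows that some pair $(a,b)$ occurs for two indices $i<j$.

At both indices, the three terms use the three edges in (5) bijectively. No pattern uses an edge twice, so the two bijections differ by a 3-cycle. Moreover, $n|\lambda_i|=\sum_{|\sigma|=n}|\gamma_\sigma|=n|\lambda_j|$. Hence the three weights in (5) are equal, and $b-a=n/3>1$.

One term has the intersecting edges $\{a,b\}$ and $\{a,b+1\}$ at indices $i,j$, in some order. This forces $j=i+1$. Another has the disjoint edges $\{a,b\}$ and $\{a+1,b+1\}$ there, which forces $j>i+1$. This is a contradiction.

*Case $n\ge4$, with four terms of size $n$.* There is one smaller term $\pi$. By (4), $R_1$ is a nonzero scalar times a monomial times $\ell^{\,n-|\pi|}$. It has at most four monomials, so $|\pi|=n-1$. Then (4) gives
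$$R_1=-\gamma_\pi(n-2)\,\ell\,[\pi(1),\pi(2)]_{n-1},$$
$$R_2=-\gamma_\pi\,\ell\,\bigl([\pi(1),\pi(2)]_{n-1}+(n-3)[\pi(2),\pi(3)]_{n-1}\bigr).$$
The two triples of monomials in $R_2$ share at most one member. Since $R_2$ has at most four monomials, they share one and it cancels, leaving exactly four.

Let $\|\cdot\|_1$ be the sum of the absolute coefficients in the basis $[a,b]_n$, $a<b$. By (5) and the cancellation,
$$\sum_{|\sigma|=n}|\gamma_\sigma|=\|R_2\|_1<n(n-2)|\gamma_\pi|=\|R_1\|_1\le\sum_{|\sigma|=n}|\gamma_\sigma|,$$
a contradiction. ∎

**Lemma 5.** *If $c\ne0$ is cancelling with at most five terms, then $Q_c$ has infinite index.*

*Proof.* For $i\neq j$ let $M_{ij}=\sum c_\sigma e_{\sigma(i)}\otimes e_{\sigma(j)}$. This matrix has zero row sums, zero column sums and zero diagonal. It is supported on at most two rows and two columns. So if it is nonzero, then
$$M_{ij}=\nu\,(e_a-e_b)\otimes(e_{a'}-e_{b'})\quad\text{with } a,b,a',b' \text{ distinct}. \tag{6}$$

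Some $M_{ij}$ is nonzero. Indeed, at a position $i$ with two values, one value is taken by exactly two terms. Choose a position $j$ where those two terms differ.

Inverting all patterns preserves the cancelling property, which implies $L_c=0$. It also preserves the index, since it only exchanges the coordinates. By Lemma 3 we may therefore assume that the inverted combination is flat. This says that $M_{ij}(a,a+1)=M_{ij}(a+1,a)$ for all $i,j,a$. By (6), both entries are zero.

Choose $d\geq1$ minimal, and then $i$ minimal, with $M_{i,i+d}\ne0$. Let $p_{ab}$ be the density of $(V_a,V_b)$ and put
$$G=\sum_{a\neq b}M_{i,i+d}(a,b)\,p_{ab}.$$
The kernel $G$ has zero marginals. It is continuous and vanishes on the diagonal, because only pairs with $|a-b|\ge2$ occur.

For $y<y'$, the function $\mathrm i^dG(y,y')+(-\mathrm i)^dG(y',y)$ is, by (6), a combination of four distinct monomials with nonzero coefficients. Choose $y<y'$ in $(0,1)$ where its value $Z$ is nonzero. Let $h$ be a smooth approximation to the sum of a unit mass at $y$ and a mass $\bar Z$ at $y'$. Then
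$$\operatorname{Re}\Bigl(\mathrm i^d\iint G(u,u')\,\bar h(u)h(u')\,du\,du'\Bigr)$$
is close to $|Z|^2>0$. Subtracting the mean of $h$ does not change this integral.

By (2) and the minimality of $d$, we have $\xi^dQ_c(w_\xi)\to\int\rho^2p$ for a polynomial $p$. By the minimality of $i$, the lowest-order term of $p$ is a positive multiple of $x^{i-1}$. Taking $\rho\neq0$ supported near $0$ makes the limit positive. The frequencies $\xi,2\xi,\dots,M\xi$ now give infinite index, as in Lemma 3. ∎

**Lemma 6.** *Every flat $c\in\mathbb R^{S_4}$ is constant on Klein cosets.*

*Proof.* For $\{i,j,k,l\}=\{1,2,3,4\}$, the equations $R_1=R_3=0$ read
$$c_{ijkl}+c_{ijlk}=c_{jikl}+c_{jilk},\qquad c_{ijkl}+c_{jikl}=c_{ijlk}+c_{jilk}.$$
Adding them gives $c_{ijkl}=c_{jilk}$.

Put $u_{ijkl}=c_{ijkl}-c_{lkji}$. Then $u_{ijkl}=u_{jilk}$, and $R_2=0$ gives $u_{ijkl}=u_{ikjl}$. Hence
$$u_{ijkl}=u_{ikjl}=u_{kilj}=u_{klij}=u_{lkji}=-u_{ijkl}.$$
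So $c$ is also invariant under reversal. These two symmetries generate the Klein group. ∎

## 5. Exact formulas for Klein cosets

Let $\mu$ be a permuton with density $1+f$, where $f\in\mathcal X$. Put
$$F(x,y)=\int_0^x\!\!\int_0^y f,\quad A(x)=\int_0^1F\,dy,\quad B(y)=\int_0^1F\,dx,\quad \bar F=\iint F .$$
The function $F$ vanishes on the boundary of the square. Let $(x_i,y_i)$ be independent samples from $\mu$, and write $F_{ij}=F(x_i,y_j)$. Define
$$\begin{aligned}
T_0&=12\,\mathbb EF_{11}^2+24\textstyle\iint F^2,\\
T_1&=48\,\mathbb E[F_{11}A(x_1)]+24\textstyle\int A^2,\\
T_2&=48\,\mathbb E[F_{11}B(y_1)]+24\textstyle\int B^2,\\
T_3&=24\,\mathbb E[F_{12}F_{21}]+48\,\mathbb E[A(x_1)B(y_1)]-24\bar F^2,\\
T_4&=24\,(\mathbb EF_{11}+\bar F)^2 .
\end{aligned}$$
For a Klein coset $K$, let $\Delta_K=\sum_{\sigma\in K}d(\sigma,\mu)-\frac16$.

**Lemma 7.** *The quantities $\Delta_K$ are given by the second column of the following table.*

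| $K$ contains | $\Delta_K$ | $(\tau_0,\tau_1,\tau_2,\tau_3,\tau_4)$ |
|---|---|---|
| 1234 | $2T_0-T_1-T_2+T_4$ | $(\frac23,1,1,\frac12,\frac32)$ |
| 1243 | $-T_0+T_1+T_2-T_4$ | $(\frac23,1,1,\frac12,\frac12)$ |
| 1324 | $-T_0+T_3$ | $(-\frac13,0,0,\frac12,\frac12)$ |
| 1342 | $-T_0+T_1-T_3$ | $(-\frac13,0,-1,-\frac12,-\frac12)$ |
| 1423 | $-T_0+T_2-T_3$ | $(-\frac13,-1,0,-\frac12,-\frac12)$ |
| 1432 | $2T_0-T_1-T_2+T_3$ | $(-\frac13,-1,-1,-\frac12,-\frac32)$ |

The third column is explained in the proof. The identity $\mathbb E\tau_0=T_0$ below goes back to Yanagimoto [14]; see also [6, 9].

*Proof.* Put $\varepsilon_{ij}=\operatorname{sgn}(x_i-x_j)$ and $\eta_{ij}=\operatorname{sgn}(y_i-y_j)$. Each of the three pairings $\{ij|kl\}$ of four sample points is separated, crossing or nested in the $x$-order. Define
$$s=\tfrac14(\varepsilon_{ik}\varepsilon_{il}+\varepsilon_{jk}\varepsilon_{jl}+\varepsilon_{ki}\varepsilon_{kj}+\varepsilon_{li}\varepsilon_{lj}),\qquad \omega=\tfrac12(\varepsilon_{ik}\varepsilon_{jl}+\varepsilon_{il}\varepsilon_{jk}).$$
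In the three cases, $s=1,0,0$ and $\omega=1,0,-1$, respectively. Define $s',\omega'$ in the same way from $\eta$. With sums over the three pairings, put
$$\tau_0=\sum ss'-\tfrac13,\qquad\tau_1=\sum s\omega',\qquad\tau_2=\sum\omega s',$$
$$\tau_4=\tfrac12\sum\varepsilon_{ij}\varepsilon_{kl}\eta_{ij}\eta_{kl},\qquad\tau_3=\sum\omega\omega'-\tau_4 .$$

Permuting the $y$-ranks by the Klein group preserves $s'$, $\omega'$ and $\eta_{ij}\eta_{kl}$. So the $\tau_j$ depend only on the coset of the sampled pattern. Evaluating them on the six representatives gives the third column.

Replace $T_j$ by $\tau_j$ in the expression listed for $\Delta_K$. By the third column, the result is $5/6$ on $K$ and $-1/6$ on the other cosets. It therefore suffices to show that $\mathbb E\tau_j=T_j$ for each $j$.

Write $u=2x-1$, $v=2y-1$ and
$$H(x,y)=\mathbb E[\operatorname{sgn}(x-x_1)\operatorname{sgn}(y-y_1)]=4F+uv,\qquad H_{ij}=H(x_i,y_j).$$
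Integration by parts gives
$$\mathbb E[v_1\mid x_1]=-2A'(x_1),\qquad \mathbb E[u_1\mid y_1]=-2B'(y_1),\qquad \mathbb E[u_1v_1]=4\bar F.$$

First, $\mathbb E\tau_4=\frac32(\mathbb EH_{11})^2=T_4$.

Next, expanding $\omega\omega'$ gives $\mathbb E\tau_3=\frac32\mathbb E[H_{12}H_{21}]$. This equals $T_3$, because
$$\mathbb E[F_{12}v_1u_2]=4\iint FA'B'=4\bigl(\mathbb E[A(x_1)B(y_1)]-\bar F^2\bigr).$$

By symmetry of the labels,
$$\mathbb E\tau_1=3\,\mathbb E[\varepsilon_{13}\varepsilon_{14}\eta_{14}\eta_{23}]=3\,\mathbb E[H_{11}H_{12}]=12\,\mathbb E[H_{11}A(x_1)].$$
This equals $T_1$, since $\mathbb E[u_1v_1A(x_1)]=-2\int uAA'=2\int A^2$. Exchanging the coordinates gives $\mathbb E\tau_2=T_2$.

Finally, the same symmetry gives
$$\mathbb E\tau_0=\tfrac34\Bigl(\mathbb EH_{11}^2+\iint H^2-2\Lambda\Bigr)-\tfrac13,\qquad\Lambda=\mathbb E[u_1v_3\varepsilon_{13}\eta_{13}].$$
Since $H=uv$ on the boundary, integration by parts yields
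$$\begin{aligned}\mathbb E[v_3\varepsilon_{13}\eta_{13}\mid x_1,y_1]&=\tfrac12\int v\operatorname{sgn}(y_1-y)\,\partial_yH(x_1,y)\,dy\\&=v_1H_{11}-u_1+\int\operatorname{sgn}(y-y_1)H(x_1,y)\,dy,\end{aligned}$$
$$\mathbb E[u_1\operatorname{sgn}(y-y_1)H(x_1,y)]=\tfrac12\int uH\,\partial_xH\,dx=\tfrac12v^2-\tfrac12\int H^2dx .$$
Thus $\Lambda=\mathbb E[u_1v_1H_{11}]-\frac16-\frac12\iint H^2$. Substituting $H=4F+uv$ and $\mathbb E[u_1^2v_1^2]=\frac19+16\iint uvF$ gives $\mathbb E\tau_0=T_0$. ∎

## 6. A construction with three scales

We now construct permutons with $F=O(\delta)$ in which each pattern density is within $o(\delta)$ of its uniform value. At the same time, $\Delta_K/\delta^2$ can be given either sign.

Fix a strictly positive even trigonometric polynomial $P$ with mean 1, such that $P(\theta)\cos\theta$ has mean $r=0.99$. A convex combination of 1 and a Fejér kernel of high order will do. For a large integer $N$, put
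$$\theta=2\pi N^3x,\quad\varphi=2\pi N^3y,\quad X=2\pi N^4x,\quad Y=2\pi Ny,\quad\delta=\frac1{8\pi^2N^5}.$$
Choose a smooth $\chi:[0,1]\to[0,1]$ that vanishes at $0$ and $1$, equals 1 on $[N^{-1/2},1-N^{-1/2}]$, and satisfies $\chi'=O(N^{1/2})$.

For $(\alpha,\beta)\in[-3,3]^2$, define $f_N=g+g_1+g_2$, where
$$\begin{aligned}
g&=\tfrac12(\cos X\cos Y+\cos\theta\sin X\sin Y),\\
g_1&=(P(\theta-\varphi)-1)(1+g),\\
g_2&=\delta\,\partial_x\partial_y\bigl(\chi(x)\chi(y)\Theta\bigr),\\
\Theta&=\alpha\cos\theta+\beta\cos\varphi-1+\cos\theta\cos X+\cos Y .
\end{aligned}$$
All estimates below are uniform in $(\alpha,\beta)$.

For large $N$, every Fourier mode of $g$ and $g_1$ has both frequencies nonzero. Their product has order $N^5$ for $g$, and order at least $N^6$ for $g_1$. Also, $\Theta$ is a function of $x$ plus a function of $y$, with first derivatives $O(N^4)$. Hence $g,g_1,g_2\in\mathcal X$, and
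$$\begin{aligned}
\|g\|_\infty&\le\tfrac12,&\|g_1\|_\infty&=O(1),&\|g_2\|_\infty&=O(N^{-1/2}),\\
\|g\|_\square&=O(\delta),&\|g_1\|_\square&=O(N^{-6}),&\|g_2\|_\square&=O(\delta).
\end{aligned} \tag{7}$$
In particular, $1+f_N=P(\theta-\varphi)(1+g)+o(1)$ is bounded above and bounded away from zero.

Direct integration gives
$$\int_0^x\!\!\int_0^yg=\delta\bigl[\sin X\sin Y+(1-\cos\theta\cos X)(1-\cos Y)\bigr]+O(N^{-6}).$$
So the primitive $F_N$ of $f_N$ satisfies
$$F_N/\delta=\alpha\cos\theta+\beta\cos\varphi+\Psi-(1-\chi(x)\chi(y))\Theta+O(1/N), \tag{8}$$
where $\Psi=\sin X\sin Y+\cos\theta\cos X\cos Y$. The term containing $\chi$ is bounded and is supported on a set of measure $o(1)$.

**Lemma 8.** *For every fixed pattern $\sigma$, we have $D_\sigma(f_N)=o(\delta)$.*

*Proof.* The linear term is the integral of $f_N$ against a polynomial. Integrating by parts turns it into the integral of $F_N$ against a polynomial. This is $o(\delta)$ by (8) and the Riemann–Lebesgue lemma.

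By (1) and (7), every product with at least two factors, one of which is $g_1$ or $g_2$, contributes $o(\delta)$. It remains to estimate $\mathbb E\prod_{i\in I}g(U_i,V_{\sigma(i)})$ for $|I|\ge2$.

Expand $g=\sum\hat g(\xi,\eta)e^{2\pi\mathrm i(\xi x+\eta y)}$. Here $\xi\in\{\pm N^4,\pm N^4\pm N^3\}$ and $\eta=\pm N$. For nonzero multiples $\xi_j$ of $N$ and $i=\min I$, we have
$$\mathbb E\,e^{2\pi\mathrm i\sum_{j\in I}\xi_jU_j}=\frac{k}{2\pi\mathrm i\,\xi_i}\Bigl(\mathbf 1\{I=\{i,i+1\},\ \xi_{i+1}=-\xi_i\}+O(1/N)\Bigr).$$
To see this, integrate out $U_i$. This leaves two exponential integrals over a simplex. Each is $O(1/N)$ unless all its frequencies vanish. That happens only for the upper endpoint, in the indicated case.

The same formula holds for the $V_j$. So the required expectation is $O(N^{-6})$ unless both $I$ and $\sigma(I)$ are adjacent pairs. In that case it equals
$$\pm\frac{k^2}{4\pi^2}\sum_{\xi,\eta}\frac{|\hat g(\xi,\eta)|^2}{\xi\eta}+O(N^{-6}).$$
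The sum vanishes by the reflection symmetry $|\hat g(\xi,-\eta)|=|\hat g(\xi,\eta)|$. ∎

**Lemma 9.** *For each Klein coset $K$, the ratio $\Delta_K(f_N)/\delta^2$ converges uniformly to a polynomial in $(\alpha,\beta)$ that takes both signs on $[-3,3]^2$.*

*Proof.* In $T_0,\dots,T_4$ we may make the following replacements, with total error $o(\delta^2)$:

- $F$ by $\delta(\alpha\cos\theta+\beta\cos\varphi+\Psi)$;
- $A$, $B$, $\bar F$ by $\delta\alpha\cos\theta$, $\delta\beta\cos\varphi$, $0$;
- the density by $P(\theta-\varphi)(1+g)$.

The integrands become fixed trigonometric polynomials in the phases. For large $N$, their integrals equal their averages over independent uniform phases.

Under the weight $P(\theta-\varphi)(1+g)$, each of $\theta$ and $\varphi$ is uniform, and
$$\mathbb E[\cos\theta\cos\varphi]=\tfrac r2,\qquad\mathbb E[\Psi\mid\theta,\varphi]=\tfrac14\cos\theta,\qquad\mathbb E\Psi^2=\tfrac38.$$
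The unweighted mean of $\Psi^2$ is also $3/8$.

In $\mathbb E[F_{12}F_{21}]$, all terms containing $\Psi$ vanish. A term with one $\Psi$ vanishes on averaging the phases $X,Y$ of one sample point. A term with two has a factor $\mathbb E[\sin X\sin Y]$, $\mathbb E[\sin X\cos Y]$ or $\mathbb E[\cos\theta\cos X\cos Y]$, and all three are zero. Consequently
$$\begin{aligned}
T_0/\delta^2&\to18(\alpha^2+\beta^2)+12r\alpha\beta+3(\alpha+r\beta)+\tfrac{27}2,\\
T_1/\delta^2&\to36\alpha^2+24r\alpha\beta+6\alpha,\\
T_2/\delta^2&\to36\beta^2+24r\alpha\beta+6r\beta,\\
T_3/\delta^2&\to48r\alpha\beta,\qquad T_4/\delta^2\to0 .
\end{aligned}$$

Lemma 7 now gives the limits below. With $r=0.99$, each has strictly opposite signs at $(0,0)$ and at the listed point.

| $K$ contains | $\lim\Delta_K/\delta^2$ | point |
|---|---|---|
| 1234 | $27-24r\alpha\beta$ | $(2,2)$ |
| 1243 | $18(\alpha^2+\beta^2)+36r\alpha\beta+3(\alpha+r\beta)-\frac{27}2$ | $(2,0)$ |
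| 1324 | $-18(\alpha^2+\beta^2)+36r\alpha\beta-3(\alpha+r\beta)-\frac{27}2$ | $(-3,-3)$ |
| 1342 | $18(\alpha^2-\beta^2)-36r\alpha\beta+3(\alpha-r\beta)-\frac{27}2$ | $(2,0)$ |
| 1423 | $18(\beta^2-\alpha^2)-36r\alpha\beta-3(\alpha-r\beta)-\frac{27}2$ | $(0,2)$ |
| 1432 | $27+24r\alpha\beta$ | $(2,-2)$ |

The closest case is the third row, whose value at $(-3,-3)$ is $1.17$. ∎

We now use the waves of Section 3 to correct the remaining errors exactly.

**Proposition 10.** *Let a finite set $S$ contain a Klein coset $K$, and let $\sigma_0\in K$. If $S'=S\setminus\{\sigma_0\}$ supports no nonzero flat combination, then $S$ has a witness.*

*Proof.* Index all vectors by $S'$. By Lemma 3, no nonzero $c$ annihilates all the vectors $L(f)$ and $J(\rho,h)$. Choose a basis $v_1,\dots,v_n$ of $\mathbb R^{S'}$ from among them.

For $0<\zeta<1$ and $t\in[-\zeta,\zeta]^n$, let $\psi_t$ be the sum over $j$ of the following functions.

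- If $v_j=L(f^{(j)})$, take $\delta t_jf^{(j)}$.
- If $v_j=J(\rho,h)$, take $\sqrt{j|t_j|}$ times the wave of frequency $j/\delta$. Use the profile $(\rho,h)$ when $t_j\ge0$, and $(\rho,\bar h)$ when $t_j<0$.

Then $\psi_t\in\mathcal X$ depends continuously on $t$, and
$$\|\psi_t\|_\infty=O(\sqrt\zeta),\qquad\|\psi_t\|_\square=O(\sqrt\zeta\,\delta). \tag{9}$$
The implied constants here and below do not depend on $\zeta$ or $N$. For small $\zeta$ and large $N$, the density $1+f_N+\psi_t$ is strictly positive. It is nonconstant by (9), since $\iint F_N^2\ge(\frac38-o(1))\delta^2$.

Apply Lemma 2 and (3) to the linear and quadratic terms of $D(\psi_t)$, and (1) to the higher terms. This gives
$$D(\psi_t)=\delta\Bigl(\sum_jt_jv_j+O(\zeta^{3/2})+o(1)\Bigr).$$

Next consider the products in $D(f_N+\psi_t)$ that involve both $f_N$ and $\psi_t$. Those containing $g_1$, $g_2$ or some $\delta t_jf^{(j)}$ contribute $o(\delta)$, by (1) and (7).

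The others consist of copies of $g$ and waves, with at least one of each. Expand each factor as a finite sum of functions $a(x)b(y)$. The expectation over the $U_i$ is $O(\delta)$, by first integrating the variable of a wave. The expectation over the $V_i$ is $O(1/N)$, by first integrating the variable of a copy of $g$. So these products also contribute $o(\delta)$.

Together with Lemma 8, this yields, uniformly in the parameters,
$$\delta^{-1}D(f_N+\psi_t)=\sum_jt_jv_j+O(\zeta^{3/2})+o(1). \tag{10}$$
By (9), adding $\psi_t$ changes $F$ by $O(\sqrt\zeta\,\delta)$ and the density by $O(\sqrt\zeta)$. Since $F_N=O(\delta)$, Lemma 7 gives
$$\delta^{-2}\Delta_K(f_N+\psi_t)=\delta^{-2}\Delta_K(f_N)+O(\sqrt\zeta). \tag{11}$$

Let $(\alpha,\beta)$ range over the segment from $(0,0)$ to the point listed in Lemma 9. Fix $\zeta$ small, and then $N$ large. On the product of this segment with $[-\zeta,\zeta]^n$ we have two sign conditions.

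- By (11), $\Delta_K$ has opposite signs on the two faces given by the ends of the segment.
- By (10), the $v_j$-coordinate of $D$ has the sign of $t_j$ on the faces $t_j=\pm\zeta$.

The Poincaré–Miranda theorem states that a continuous map from a box in $\mathbb R^{n+1}$ to $\mathbb R^{n+1}$ has a zero if each coordinate has opposite signs on the corresponding pair of faces. So for some parameters, $\Delta_K=0$ and $D_\sigma=0$ for all $\sigma\in S'$. These equations also give $d(\sigma_0,\mu)=1/24$. ∎

## 7. Proofs of the theorems

**Proof of Theorem A.** Let $|S|\le5$. If $S$ contains both $12$ and $21$, discard one of them, since their densities sum to 1. If all patterns in $S$ have size at most 3, replace $S$ by $S_3\setminus\{321\}$. These five densities determine all densities of size at most 3. After these reductions, Proposition 4 applies to every nonzero flat combination supported on $S$.

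Suppose $S$ contains no Klein coset, and let $c\neq0$ satisfy $L_c=0$. If $c$ is not flat, then $Q_c$ has infinite index by Lemma 3. If $c$ is flat, then it is cancelling by Proposition 4, and $Q_c$ has infinite index by Lemma 5. Lemma 1 gives a witness.

Suppose instead that $S$ contains a Klein coset $K$, and choose $\sigma_0\in K$. The set $S'=S\setminus\{\sigma_0\}$ has at most four elements and contains no Klein coset. By Proposition 4, a nonzero flat combination on $S'$ would be cancelling, so it would use all of $S'$. But the three members of $K\setminus\{\sigma_0\}$ take three different values at each position, whereas a cancelling combination with four terms allows only two. So no such combination exists, and Proposition 10 gives a witness.

The six-element forcing set of [7] shows that the bound is attained. ∎

**Proof of Theorem B.** By Lemma 6, the support of a flat combination in $\mathbb R^{S_4}$ is a union of Klein cosets. If $S$ contains no Klein coset, Lemmas 3 and 1 give a witness. If it contains exactly one, Proposition 10 gives a witness.

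A forcing subset of $S_4$ therefore contains two Klein cosets, and so has at least eight elements. The forcing sets of [2, 4] attain this bound. ∎
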